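\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\D{{\mathbb D}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cF{{\mathcal F}}
\def\cG{{\mathcal G}}
\def\cI{{\mathcal I}}
\def\cK{{\mathcal K}}
\def\cQ{{\mathcal Q}}
\def\cS{{\mathcal S}}
\def\cU{{\mathcal U}}
\def\eps{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Spindle-configurations and their links}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Skew lines, spindle, rigid isotopy, switching class,
cohomology ring}

\begin{abstract}
We show that a spindle of skew lines is determined among spindles, up to
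isotopy and mirror image, by the integral cohomology ring of the complement
of its link. For an arbitrary skew configuration, this ring is equivalent
to the switching class taken up to sign.

We then show that the words ``among spindles'' cannot be omitted, even if
the whole link is known. There are skew configurations which have the
diagram of a spindle, up to equivalence, and are isotopic to no spindle.
This solves a problem of Crapo and Penne. The number of isotopy classes
sharing the diagram class of one spindle can be exponential in the number
of lines.
\end{abstract}

\maketitle

\section{Introduction}

A {\it skew configuration} is a finite set of lines in $\R^3$, no two of
which are coplanar. An {\it isotopy} is a continuous path of skew
configurations, so lines stay straight during an isotopy. The
classification up to isotopy goes back to Viro \cite{V}. It is known for at
most seven lines \cite{Ma}, \cite{BM}. Surveys are \cite{CP} and \cite{VV}.

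A {\it spindle} is a skew configuration whose lines meet one further line,
the {\it axis}. Its $n$ lines are ordered by their points on the axis, and
also by the planes which they span with the axis. Comparing the two orders
gives the {\it spindle-permutation} $\mu$. The mirror image has permutation
$\overline\mu(i)=n+1-\mu(i)$. {\it Spindle-equivalence} of permutations is
generated by three moves:
\begin{enumerate}
\item composing $\mu$ with cyclic shifts on both sides;
\item if $\mu$ preserves $\{1,\dots,k\}$, conjugating its restriction to
this set by $i\mapsto k+1-i$;
\item if $\mu$ preserves $\{1,\dots,k\}$, inverting its restriction to this
set.
\end{enumerate}

The {\it linking matrix} $X=(x_{ij})$ of a labeled and oriented
configuration lists the linking numbers $\pm1$ of its pairs of lines.
Matrices which differ by relabeling and reorienting lines are
{\it switching-equivalent}. Bacher and Garber proved a conjecture of Crapo
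and Penne which, together with a result of Khashin and Mazurovskii
\cite{KM}, gives the following classification.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 1.2]{BG}}]\label{BG}
Two spindles are isotopic if and only if their permutations are
spindle-equivalent, if and only if their linking matrices are
switching-equivalent.
\end{thm}

This paper determines how much of the isotopy class of a spindle can be
read from topology alone. A skew configuration
$\cC\subset\R^3\subset\R\P^3$ lifts to a link of great circles in $S^3$.
Let $Y(\cC)$ be the complement of this link, $G(\cC)$ its fundamental group
and $G_3=[G,[G,G]]$. Our first result replaces isotopy in Theorem \ref{BG}
by much weaker relations. The isomorphisms below are not required to
respect meridians.

\begin{thm}\label{main}
For two skew configurations $\cC,\cC'$ with linking matrices $X,X'$, the
following are equivalent:
\begin{enumerate}
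\item[(i)] the graded rings $H^*(Y(\cC);\Z)$ and $H^*(Y(\cC');\Z)$ are
isomorphic;
\item[(ii)] the groups $G/G_3$ of $\cC$ and $\cC'$ are isomorphic;
\item[(iii)] $X'$ is switching-equivalent to $X$ or to $-X$.
\end{enumerate}
For two spindles with permutations $\mu,\mu'$, they are also equivalent to:
\begin{enumerate}
\item[(iv)] $Y(\cC)$ and $Y(\cC')$ are homotopy equivalent;
\item[(v)] $\mu'$ is spindle-equivalent to $\mu$ or to $\overline\mu$.
\end{enumerate}
\end{thm}

Ziegler \cite{Z} computed these rings and distinguished two of them for
$n=4$. Matei and Suciu classified the rings \cite{MS2} and the homotopy
types \cite{MS1} for $n\le6$. They also obtained the homotopy
classification for spindles of seven lines and for completely decomposable
spindles of depth two \cite{MS1}.

One would like to assume only that {\it one} of the two configurations is a
spindle. For the identity permutation this is possible, since
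configurations of $n$ positively linked lines are all isotopic, see
\cite{MO}. In general linking numbers do not suffice, as an example of
Mazurovskii \cite{Ma} with six lines shows. That example is however
detected by its link. The natural statement to hope for is that a
configuration whose link, or whose projected diagram (see Section
\ref{lines}), is equivalent to that of a spindle is isotopic to this
spindle. Our second result disproves it.

\begin{thm}\label{fake}
There is a skew configuration which is isotopic to no spindle, although its
diagram is equivalent to the diagram of a spindle and its link is isotopic
to the link of that spindle.
\end{thm}

We call such a configuration a {\it fake spindle}. Crapo and Penne
\cite[Section 17, Problem 2]{CP} asked whether non-isotopic configurations
can have equivalent diagrams, see also \cite[Sections 1 and 2]{BG}. The
same question for links appears in \cite[Section 1]{MS1}. To our knowledge
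both were open, with or without spindles. By Theorem \ref{fake}, no
invariant of diagrams or of links, such as the Kauffman polynomial, is
complete, and none can decide whether a configuration is isotopic to a
spindle. The failure can be large:

\begin{thm}\label{many}
There is a constant $c>1$ such that, for all large $n$, some spindle of $n$
lines shares its diagram class and its link type with at least $c^n$
pairwise non-isotopic skew configurations.
\end{thm}

The proof of Theorem \ref{fake} uses compactness and gives no bound on the
number of lines. It owes two ideas to the universality theorem of Mn\"ev
\cite{Mn}, \cite{Sh}: making points rigid by von Staudt constructions, and
enforcing incidences by strict inequalities. Our difficulty is that the
inequalities must be the linking numbers of a spindle, so that the lines
can interact only through two linear orders.

\medskip

Here is the plan of the paper.

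Section \ref{lines} fixes coordinates and gives a criterion for having the
diagram of a spindle.

Section \ref{cohomology} proves Theorem \ref{main} and is independent of the
other sections.

Sections \ref{system} and \ref{construction} construct an infinite family of
skew lines whose finite subsets satisfy the criterion.

Section \ref{rigidity} shows that large finite subsets are fake spindles.

Section \ref{counting} proves Theorem \ref{many}.

\section{Lines and diagrams}\label{lines}

\subsection{Coordinates}
We work in $\R\P^3$, with coordinates $(p:q)=(p_1:p_2:q_1:q_2)$. The wedge
product is a symmetric form $\ip{\ }{\ }$ of signature $(3,3)$ on
$\Lambda^2\R^4$. Oriented lines are the isotropic rays. We represent them
by vectors of Euclidean length one, which form a compact space $\cG$. Two
lines meet if and only if they are orthogonal. Otherwise the sign of their
product is their linking number.

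For a point or a plane $C$, let $[C]$ be the span of the lines incident
with $C$. Then $[C]=[C]^\perp$ has dimension $3$. Every totally isotropic
subspace of dimension $3$ has this form, and the two {\it kinds}, points and
planes, are the two connected components of the space of such subspaces. A
smaller totally isotropic subspace lies in one of each kind. Four points or
four planes are {\it independent} if their coordinate vectors are.

\begin{lem}\label{four}
Let $R_1,\dots,R_4$ be independent and of the same kind. Pairwise
orthogonal lines $x_j\in[R_j]$ span a space $[C]$ with $C$ of that kind.
\end{lem}

\begin{proof}
Their span is totally isotropic. By independence it lies in no space of the
other kind.
\end{proof}

We identify a matrix $M=\left(\begin{smallmatrix}s&b\\c&t
\end{smallmatrix}\right)$ with the oriented line $\{(p:Mp)\}$. The product
of two such lines is a positive multiple of $\det(M-M')$. Pairwise skew
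diagonal matrices form a spindle with axis $p_2=q_2=0$.

\subsection{Almost flat configurations}
A generic plane projection of a skew configuration, with its over- and
under-crossings, is its {\it diagram}. One also allows diagrams made of
pseudolines, any two of which cross exactly once. Diagrams are
{\it equivalent} if they are related by Reidemeister-3 moves and by moving
crossings through infinity. Isotopic configurations have equivalent
diagrams, see \cite{CP} or \cite[Section 2]{BG}.

Given two lines, $\Delta$ denotes the difference of corresponding
quantities, and $|\Delta|=\max(|\Delta\sigma|,|\Delta\tau|)$.

\begin{prop}\label{flat}
There is an absolute constant $\eps_0>0$ with the following property. Let
$M_1,\dots,M_n$ be matrices and $D_i=\diag(\sigma_i,\tau_i)$. Suppose that
for every pair of indices the entries of $\Delta M-\Delta D$ have absolute
value at most $\eps_0|\Delta|$, and
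$\Delta\sigma\,\Delta\tau\det\Delta M>0$. Then the configuration $\{M_i\}$
and the spindle $\{D_i\}$ have equivalent diagrams and isotopic links.
\end{prop}

\begin{proof}
Put $p_\theta=(\cos\theta,\sin\theta)^t$. For $\pi$-periodic functions
$w_1,w_2$ with values in $[0,1]$, consider the closed curves
$(p_\theta:\gamma_i(\theta))$, where
$$\gamma_i(\theta)=D_ip_\theta+
\diag(w_1(\theta),w_2(\theta))(M_i-D_i)p_\theta .$$
Fix a smooth such function $w$, equal to $0$ on $[-\pi/8,\pi/8]$ and to $1$
on $[3\pi/8,5\pi/8]$. Move $(w_1,w_2)$ linearly from $(1,1)$ to $(w,1-w)$,
and then to $(0,0)$. This deforms $\{M_i\}$ into $\{D_i\}$.

We check that two curves stay disjoint. By symmetry let
$|\Delta\tau|\ge|\Delta\sigma|$. For small $\eps_0$, the number $\Delta t$
has the sign of $\Delta\tau$, and the second coordinate of $\Delta\gamma$
can vanish only for $|\theta|<\pi/8$ modulo $\pi$. Consider such a zero.
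During the first stage $w_2(\theta)=1$, so the second coordinate of
$\Delta M\,p_\theta$ vanishes. Its first coordinate is then
$\cos\theta\,\det(\Delta M)/\Delta t$, which has the sign of
$\Delta\sigma\cos\theta$. The first coordinate of $\Delta\gamma$ is a
convex combination of these two numbers and is not zero. During the second
stage $w_1(\theta)=0$, and it equals $\Delta\sigma\cos\theta\ne0$.

Now project by $(p:q)\mapsto(p:q_1-q_2)$. Crossings of two curves are the
zeros of a function which differs from
$\Delta\sigma\cos\theta-\Delta\tau\sin\theta$ by $O(\eps_0|\Delta|)$ in
$C^1$-norm. It has exactly one zero modulo $\pi$, and this zero is simple.
So the projections are pseudoline diagrams throughout. Take a generic plane
$\theta=\theta_0$ as the plane at infinity. After a small generic
perturbation of the deformation, the diagram changes only by the two
allowed moves.
\end{proof}

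\section{Cohomology rings and switching classes}\label{cohomology}

Let $V=H_1(Y(\cC);\Z)$, with the basis $e_1,\dots,e_n$ of meridians. The
cohomology ring is the exterior algebra on the dual basis $f_i$, modulo the
relations $x_{ij}f_if_j+x_{jk}f_jf_k+x_{ki}f_kf_i$, see \cite{Z} or
\cite[Section 2]{MS1}. The annihilator $W\subset\Lambda^2V$ of these
relations consists of the forms
$$\omega(a)=\sum_{i<j}(a_i-a_j)x_{ij}\,e_i\wedge e_j,\qquad a\in\Z^n .$$
Thus the ring determines the pair $(V,W)$, and $W$ is isomorphic to $\Z^n$
modulo constants. For a set $I$ of indices, let $\omega_I$ be the image of
its indicator function and let $e_I=\sum_{i\in I}e_i$. We assume $n\ge3$,
the other cases being trivial.

\subsection{Splits}
Put $\lk(i,j,k)=x_{ij}x_{jk}x_{ki}$. A set $I$ is a {\it split} if
\begin{equation}\label{split}
x_{ij}x_{kl}=x_{il}x_{kj}\qquad\hbox{for all }i,k\in I,\ j,l\notin I .
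\end{equation}
Equivalently, $\lk(i,k,j)$ does not depend on $j\notin I$ for distinct
$i,k\in I$. This condition describes blocks in \cite{BG}. A partition with
at least two parts is {\it admissible} if all unions of parts are splits.
It is {\it finest} if moreover it has no admissible proper refinement. A
triple is {\it transversal} if it meets three parts. Apart from (ii), the
next lemma is an instance of the decomposition theory of \cite{CE}. We give
a direct proof.

\begin{lem}\label{splits}
\begin{enumerate}
\item[(i)] A partition with at least three parts is admissible if and only
if $\lk$ is constant on transversal triples.
\item[(ii)] For non-constant $a\in\Q^n$, we have
$\omega(a)\wedge\omega(a)=0$ if and only if the level sets of $a$ form an
admissible partition.
\item[(iii)] If such an $a$ is non-constant on a part $B$ of a finest
partition $\cB$, then it is constant outside $B$.
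\item[(iv)] Every singleton is a part of exactly one finest partition.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Any two transversal triples are joined by a chain of transversal
triples in which one index changes at a time. For an admissible partition
each step preserves $\lk$. Conversely, constancy gives the equality in
(\ref{split}) if $i,k$, or $j,l$, lie in different parts. Otherwise take
$m$ in a third part. The previous case gives
$\lk(i,k,j)=\lk(i,k,m)=\lk(i,k,l)$.

(ii) Consider the Pfaffian of $\omega(a)$ on four indices. It vanishes if
the products $x_{ij}x_{kl}$, $x_{ik}x_{jl}$, $x_{il}x_{jk}$ are equal. If
the first differs from the other two, call $ij|kl$ {\it exceptional}. The
Pfaffian is then $\pm2(a_i-a_j)(a_k-a_l)$. Now $I$ fails to be a split
exactly when it separates both pairs of some exceptional $ij|kl$. Some
union of level sets separates both pairs exactly when $a_i\ne a_j$ and
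$a_k\ne a_l$, since a graph with two edges is bipartite.

(iii) Otherwise some union $J$ of level sets cuts both $B$ and its
complement. Take $b_1\in B\cap J$, $b_2\in B\setminus J$,
$c_1\in J\setminus B$ and $c_2\notin B\cup J$. As $B$, $J$ and their
complements are splits, we have for all $b\in B$ and $c\notin B$
$$\lk(b_1,b_2,c)=\lk(b_1,b_2,c_1)=\lk(b_1,c_2,c_1)=\lk(b,c_2,c_1).$$
If $\cB$ has at least three parts, we can choose $c_1,c_2$ in different
parts. In all cases (i) shows that cutting $B$ along $J$ gives an
admissible refinement, a contradiction.

(iv) The partition into $\{i\}$ and its complement is admissible, and has a
finest refinement. Suppose that $\{i\}$ is a part of two finest partitions
$\cB\ne\cB'$, and let $a$ have level sets $\cB'$. It is non-constant on
some $B\in\cB$, hence constant outside $B$. So $\cB=\{\{i\},B\}$, and $\cB'$
refines $\cB$, a contradiction.
\end{proof}

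For a finest partition $\cB$, let $U_\cB\subset W\otimes\Q$ be the image of
the functions constant on its parts. Let $I(\cB)$ be the union of its
singleton parts.

\begin{lem}\label{classes}
An isomorphism $\varphi:(V,W)\to(V',W')$ induces a bijection
$\cB\mapsto\cB'$ of finest partitions with $\varphi(U_\cB)=U_{\cB'}$. The
sets $I=I(\cB)$ and $I'=I(\cB')$ have the same size, and
$\varphi(\omega_I)\equiv\omega'_{I'}$ modulo $2W'$.
\end{lem}

\begin{proof}
Let $Z=\{w\in W\otimes\Q: w\wedge w=0\}$. By Lemma \ref{splits}(ii), the
$U_\cB$ are the maximal linear subspaces of $Z$. This gives the bijection.
We have
$$(W\otimes\Q)/U_\cB=\bigoplus_{B\in\cB,\ |B|\ge2}\Q^B/\hbox{constants}.$$
By Lemma \ref{splits}(iii), each element of $Z\setminus U_\cB$ is the image
of a function supported on one such $B$. The $\omega_i$, $i\in B$, lie in
$Z\setminus U_\cB$ and give a minimal dependent set spanning the summand of
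$B$.

Join two elements of $Z\setminus U_\cB$ if they belong to a subset of
$Z\setminus U_\cB$ which is minimally dependent modulo $U_\cB$. The
connected components therefore correspond to the parts $B$ with $|B|\ge2$.
The component of $B$ spans a subspace of $W\otimes\Q$ of dimension $|B|$,
which meets $U_\cB\cap W$ in $\Z\omega_B$. Hence $\varphi$ matches these
parts with those of $\cB'$, preserving sizes, and
$\varphi(\omega_B)=\pm\omega'_{B'}$. Finally $|I|=n-\sum|B|$ and
$\omega_I=-\sum\omega_B$.
\end{proof}

\subsection{Recovering the linking matrix}

\begin{proof}[Proof of Theorem \ref{main}]
The equivalence of (i) and (ii) is proved in \cite[Section 1]{MS2} for all
spaces of finite type with free $H_1$, $H_2$ and surjective cup product
$\Lambda^2H^1\to H^2$. The presentation of the ring shows that (iii)
implies (i).

Assume (i), and let $\varphi:(V,W)\to(V',W')$ be an isomorphism. By Lemma
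\ref{splits}(iv), the non-empty sets $I(\cB)$ partition the indices. We
call them {\it classes}. Relabel $\cC'$ so that $I'=I$ in Lemma
\ref{classes}.

Consider a class $I=I(\cB)$. Let $\xi$ be the value of $\lk$ on transversal
triples of $\cB$, with $\xi=1$ if $\cB$ has two parts. Set $x_{ii}=\xi$ for
$i\in I$, which does not affect $W$. Fix $i_0\in I$ and reorient the other
lines of $I$ so that $x_{i_0i}=\xi$ on $I$. For $j,k$ in different parts of
$\cB$ we have $x_{jk}=\xi x_{i_0j}x_{i_0k}$. So the rows of $X$ indexed by
$I$ are equal. With $h_I=\sum_kx_{i_0k}e_k$ we get
$\omega_i=e_i\wedge h_I$ for $i\in I$, and
\begin{equation}\label{factor}
\omega(a)=\xi\Big(\sum_ja_jx_{i_0j}e_j\Big)\wedge h_I
\qquad\hbox{whenever }\omega(a)\in U_\cB .
\end{equation}
These properties survive reorientations in other classes. We normalize all
classes of $X$ and $X'$ in this way. Write $x_{ij}=(-1)^{y_{ij}}$ with
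$y_{ij}\in\{0,1\}$, and $u=\sum e_j$. Then $h_I=u-2N_I$, where
$N_I=\sum_jy_{i_0j}e_j$ is a sum of vectors $e_J$ of classes.

Modulo $2$ we have $\omega(a)\equiv(\sum a_je_j)\wedge u$. As $n\ge3$, the
vector $u$ is the only non-zero element of $V/2V$ whose wedge product with
all of $W$ vanishes modulo $2$. Thus $\varphi^{-1}(u')=u+2v$ for some
$v=\sum v_je_j\in V$. Lemma \ref{classes} now gives
$\varphi^{-1}(e'_J)\equiv e_J$ modulo $2V+\Z u$ for each class $J$.

We have $\varphi^{-1}(h'_I)=h_I+2z$ with $z=v+N_I-\varphi^{-1}(N'_I)$. Let
$i\in I$. Since $\varphi(\omega_i)\in U_{\cB'}$, formula (\ref{factor}) for
$X'$ gives $(h_I+2z)\wedge e_i\wedge h_I=0$. Hence
$z\wedge e_i\wedge h_I=0$, and modulo $2$ the vector $z$ is a combination
of $e_i$ and $u$. In coordinates, there is an integer $v'_i$ such that
$$y_{ij}+y'_{ij}\equiv v_j+v'_i\pmod2\qquad\hbox{for all }j\ne i .$$
The left side is symmetric, so $v_i+v'_i$ has a constant value $c$ modulo
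$2$. Therefore $x'_{ij}=(-1)^c(-1)^{v_i}(-1)^{v_j}x_{ij}$, which is (iii).

For spindles, (iii) implies (v) by Theorem \ref{BG}, since $\overline\mu$
has linking matrix $-X$. By the same theorem (v) implies that the
complements are homeomorphic, hence (iv). Clearly (iv) implies (i).
\end{proof}

\section{A rigid system of points and planes}\label{system}

Let $u\mapsto\alpha(u)$, $u\in\R\P^1$, be a projective parametrization of
the points on a line, or of the planes through a line. We call
$\{\alpha(u):|u|<\eta\}$ a {\it segment}, the line its {\it carrier} and
$\alpha(0)$ its {\it centre}. The set
$$\D=\{0\}\cup\{u:\ |u|<\eta,\ 1/u\in\Z[1/2]\}$$
is dense in $(-\eta,\eta)$. We use the triple $(\sigma,\lambda,\kappa)$ for
the point $(1:-\lambda:\sigma:\kappa)$, and the triple $(\tau,\nu,\rho)$ for
the plane $q_2-\nu q_1=\rho p_1+\tau p_2$.

\begin{prop}\label{rigid}
There are finitely many segments, finitely many further points and planes,
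called {\rm isolated}, and a point $o$ with the properties below. Here $\cF$
consists of the isolated elements and of the elements of segments with
parameter in $\D$.
\begin{enumerate}
\item[(a)] All elements have bounded triples. The coordinate $\sigma$ is
non-constant on each segment of points. Its ranges on these segments, on
the isolated points and on $o$ have pairwise disjoint closures. The same
holds for $\tau$ and the planes.
\item[(b)] Two segments of points have skew carriers. There are four
segments of planes, each containing exactly one plane through $o$. The
first three of these planes meet only in $o$, and the first two carriers
are skew.
\item[(c)] Certain incident pairs of a point and a plane of $\cF$ are called
{\rm ties}. The ties between two given segments $\alpha,\beta$ have the
form $(\alpha(Tu),\beta(u))$, where $T$ is a projective map increasing on
$(-\eta,\eta)$ and $\alpha(Tu)\in\beta(u)$ for all $u$.
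\item[(d)] There is a finite set $\cF_0\subset\cF$ of elements of segments
with the following property. Let $\varphi$ be a map defined on $\cF$,
sending points to points, planes to planes and ties to incident pairs. If
$\varphi$ is close enough to the identity on $\cF_0$, it is the restriction
of a projective transformation, which tends to the identity as
$\varphi|\cF_0$ does.
\end{enumerate}
\end{prop}

\begin{proof}
Take two skew lines $\ell,\ell'$ with parametrizations $\alpha,\alpha'$
defined over $\Q$. Let $T$ be one of the maps
$$T_0u=u,\qquad T_1u=u/2,\qquad T_2u=u/(1+u).$$
The lines joining $\alpha(u)$ to $\alpha'(Tu)$ form a ruling of a smooth
quadric. Choose a rational line $m_T\ne\ell,\ell'$ of the other ruling. The
plane $\beta_T(u)$ spanned by $m_T$ and $\alpha(u)$ contains $\alpha'(Tu)$.
Different choices of $m_T$ give different planes $\beta_T(0)$, so we can
make these three planes distinct. Choose a rational point
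$o\in\beta_{T_0}(0)$ on none of the five carriers.

Take five copies of this figure, by generic rational projective
transformations fixing $o$. Then the five copies of $\alpha(0)$ form a
projective frame, all centres are distinct, and centres of different copies
are not incident. The first four copies of $\beta_{T_0}$ satisfy (b).

We recall a classical fact on nets of rationality \cite{VY}. Every rational
point or plane is obtained from a rational frame in finitely many steps,
each of which takes the plane through three non-collinear points or the
unique common point of three planes. Let $\cK$ be the set of elements of a
finite construction of this sort, starting from our frame. We require it to
produce two planes through each copy of $\ell$ and $\ell'$, and two points
on each copy of each $m_T$, none of these being a centre. The isolated
elements are the members of $\cK$ which are not centres.

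Choose generic projective coordinates, and then a small $\eta<1$. Move $o$
slightly if it belongs to $\cK$. Now (a) and (b) hold. The ties are the
pairs $(\alpha(u),\beta_T(u))$ and $(\alpha'(Tu),\beta_T(u))$ in $\cF$ within
each copy, and all incident pairs in $\cF$ with an isolated member. This
gives (c). Every incident pair in $\cK$ is a tie.

Fix an integer $N>1/\eta$. Let $\cF_0$ consist of the copies of $\alpha(0)$
and $\alpha(\pm1/N)$. After composing $\varphi$ with a projective
transformation close to the identity, we may assume that it fixes the
frame. It then fixes $\cK$, step by step. Hence it sends the points of
$\cF$ on each segment to points of its carrier, and the planes of $\cF$ on
each segment to planes through its carrier.

Work in one copy, and write $\varphi(\alpha(u))=\alpha(\psi u)$ and
$\varphi(\alpha'(u))=\alpha'(\psi'u)$. The ties give
$\varphi(\beta_T(u))=\beta_T(\psi u)$, and then $\psi'(Tu)=T(\psi u)$
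whenever $u,Tu\in\D$. So $\psi'=\psi$, and $\chi(z)=1/\psi(1/z)$ satisfies
$$\chi(2z)=2\chi(z),\qquad\chi(z+1)=\chi(z)+1$$
whenever the arguments are dyadic and exceed $1/\eta$ in absolute value.
The values $\chi(\pm N)$ are finite, being close to $\pm N$. By the second
equation $\chi(z)-z$ is constant on the positive integers of this range,
and also on the negative ones. By the first equation both constants vanish,
and $\chi(z)=z$ for all dyadic $z$ in the range. As $\psi(0)=0$, the map
$\varphi$ is the identity.
\end{proof}

\section{An infinite family of skew lines}\label{construction}

We place the system of Proposition \ref{rigid} and its dual near the two
axes of a spindle, and attach lines to their incidences. Sixteen probes
will prevent the two systems from moving relative to each other.

\subsection{Columns and rows}
A {\it column} is a triple $(\sigma,\lambda,\kappa)$ and a {\it row} is a
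triple $(\tau,\nu,\rho)$, each regarded as a point or as a plane according
to the table below. The last entry of the table says when the line
$\left(\begin{smallmatrix}s&b\\c&t\end{smallmatrix}\right)$ is incident
with it.
$$\begin{array}{|l|l|ll|}
\hline
\hbox{point column}&(1,-\lambda,\sigma,\kappa)&
s=\sigma+\lambda b,&c=\kappa+\lambda t\\
\hbox{plane row}&q_2-\nu q_1-\rho p_1-\tau p_2&
t=\tau+\nu b,&c=\rho+\nu s\\
\hline
\hbox{plane column}&q_1-\lambda q_2-\sigma p_1-\kappa p_2&
s=\sigma+\lambda c,&b=\kappa+\lambda t\\
\hbox{point row}&(-\nu,1,\rho,\tau)&
t=\tau+\nu c,&b=\rho+\nu s\\
\hline
\end{array}$$
We identify points and planes with these vectors and linear forms. A column
$C$ and a row $R$ of different kinds are incident if and only if
$$\iota(C,R)=\kappa+\lambda\tau-\rho-\nu\sigma$$
vanishes. If they have the same kind and $\lambda\nu\ne1$, the four
equations determine one line $CR$. We call such a line {\it firm}.

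The {\it first system} is that of Proposition \ref{rigid}, made of point
columns and plane rows. The {\it second system} has the same triples, read
as plane columns and point rows. It is projectively dual to the first, so
it satisfies the dual of the proposition. Write $\cF_1,\cF_2$ and $o_1,o_2$
for the two copies of $\cF$ and $o$.

An affine change of $\sigma$ or $\tau$ extends to a projective
transformation of a system which preserves $\iota$. Translate so that
$\sigma(o_1)=\sigma(o_2)=0$. In the second system, contract $\sigma$ towards
$0$ and translate $\tau$. We can thus assume that all closed $\sigma$-ranges
of segments and isolated columns of both systems are disjoint, and that
every value of $\tau$ in the second system exceeds every value in the first
by at least $1$.

By (b) there is a set $\cQ\subset\cF_1$ of four independent rows with
$\iota(o_1,\cdot)>0$: take two from each of the first two segments of
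planes, on the appropriate side of the plane through $o_1$. In the same way
choose $\cQ^+,\cQ^-\subset\cF_2$ with $\pm\iota(o_2,\cdot)>0$ on $\cQ^\pm$.

Fix small neighbourhoods $\Omega_1,\Omega_2$ of $o_1,o_2$. Each point
$A\in\Omega_1$ lies on planes $B_1(A),\dots,B_4(A)$ of the four segments in
(b), and is determined by the first three. Dually, each plane
$\Pi\in\Omega_2$ is spanned by point rows $P_1(\Pi),P_2(\Pi),P_3(\Pi)$. We
take the neighbourhoods so small that:
\begin{itemize}
\item the signs of $\iota$ on $\cQ$ and $\cQ^\pm$ persist on their closures;
\item their $\sigma$-ranges are at positive distance from those of both
systems;
\item the values of $\tau$ on the $B_i(A)$ and $P_i(\Pi)$ are at positive
distance from its values on $\cQ\cup\cQ^+\cup\cQ^-$.
\end{itemize}

Let $\eps>0$ be small. {\it Scaling} multiplies the last two entries of
every triple by $\eps$. It acts projectively on each system and multiplies
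$\iota$ by $\eps$. Constants in this section do not depend on $\eps$.

\subsection{Probes}
For a point column $A=(\sigma,\lambda,\kappa)$ and a plane column
$\Pi=(\sigma',\lambda',\kappa')$ we have
\begin{equation}\label{PiA}
\Pi(A)=\sigma-\sigma'+\lambda\kappa'-\lambda'\kappa .
\end{equation}

\begin{lem}\label{probes}
There are distinct numbers $\sigma_1,\dots,\sigma_{16}$ such that the
following holds for all small $\eps$. There are scaled elements $A_k$ of
$\Omega_1$ and $\Pi_k$ of $\Omega_2$, with first entries $\sigma_k$ and
$\sigma_k+O(\eps^2)$, and signs $r_k$, such that $A_k\in\Pi_k$ and every
$4\times4$ matrix $H$ with $r_k\Pi_k(HA_k)\ge0$ for all $k$ is scalar.
\end{lem}

\begin{proof}
Consider first unscaled pairs $(A,\Pi)$ with $\sigma=\sigma'$. The matrices
$A\otimes\Pi$ lie in a hyperplane of the $16$-dimensional matrix space. A
linear form in $A\otimes\Pi$ is affine in each of the two triples. If it
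vanishes on an open set of such pairs, it is a constant multiple of
$\sigma-\sigma'$. So sixteen generic such pairs in
$\Omega_1\times\Omega_2$ have distinct first entries $\sigma_k$, and any
fifteen of their matrices are independent.

Replace $\sigma'_k$ by
$\sigma_k+\eps^2(\lambda_k\kappa'_k-\lambda'_k\kappa_k)$. For small $\eps$
the independence persists, and scaling preserves it. After scaling,
(\ref{PiA}) gives $\Pi_k(A_k)=0$. The matrices $A_k\otimes\Pi_k$ therefore
span the traceless matrices, and satisfy a relation
$\sum c_kA_k\otimes\Pi_k=0$ with all $c_k\ne0$. Let $r_k$ be the sign of
$c_k$. The inequalities force $\Pi_k(HA_k)=0$ for all $k$, so $H$ is
scalar.
\end{proof}

We call $A_k$ and $\Pi_k$ the {\it probes}. From now on all triples are
scaled.

\subsection{Ideal lines and their perturbations}
We define a countable family $\cI$ of {\it ideal lines}. Each is assigned
one column and one row, and is incident with both.
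\begin{enumerate}
\item The firm line $CR$, for each column $C$ and row $R$ of the same kind
in $\cF_1\cup\cF_2$.
\item For each tie $(C,R)$, the line incident with $C$ and $R$ which has
$b=0$ (first system) or $c=0$ (second system).
\item With column $A_k$: the firm lines with rows in $\cQ^{r_k}$, and for
$i=1,2,3$ the line $\Pi_k\cap B_i(A_k)$, with row $B_i(A_k)$.
\item With column $\Pi_k$: the firm lines with rows in
$\cQ\cup\{B_4(A_k)\}$, and for $i=1,2,3$ the line joining $A_k$ to
$P_i(\Pi_k)$, with row $P_i(\Pi_k)$.
\end{enumerate}
For each $k$, the values of $\tau$ in (3) are bounded away from those in
(4).

Choose a sequence $x_1,x_2,\dots$ in $\cI$ containing every ideal line
infinitely often, and small numbers $\delta_j>0$ with
$\delta_{j+1}\le\delta_j/2$. Displace the column and the row of $x_j$ as
follows.
\begin{itemize}
\item On a segment, add $\delta_j$ to the parameter. As an exception, a tie
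$(\alpha(Tu),\beta(u))$ between two segments becomes
$(\alpha(T(u+\delta_j)),\beta(u+\delta_j))$.
\item To the first entry of an isolated element add $\delta_j$. To that of
$A_k$ add $r_k\delta_j$, and to that of $\Pi_k$ add $-r_k\delta_j$.
\item If the column and the row have different kinds and one of them is not
on a segment, restore their incidence by changing its last entry. The
change is $O(\eps\delta_j)$.
\end{itemize}
Let $z_j$ be the line incident with the displaced column and row. If their
kinds differ, we specify it by keeping the entry $b$ of $x_j$ for a point
column, and the entry $c$ for a plane column. Put
$\Sigma=\{z_1,z_2,\dots\}$. The lines $z_j$ with $x_j=x$ converge to $x$.

Let $\cS$ be the set of all firm lines whose column and row lie on segments,
with arbitrary real parameters. Both $\cI\cap\cS$ and $\Sigma\cap\cS$ are
dense in $\cS$.

The {\it position} $(\sigma,\tau)$ of a line is the pair of first entries of
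its column and row. For $\Pi_k$ and its displacements we omit here the term
$O(\eps^2)$ of Lemma \ref{probes}. Choosing the $\delta_j$ successively, we
ensure that no two lines of $\Sigma$ have the same $\sigma$ or the same
$\tau$. All displacements of a given column or row have their positions
strictly on the same side of its position.

\begin{prop}\label{signs}
Let $\eps$ be small, and attach to each line the diagonal matrix $D$ of its
position. For two lines of $\Sigma\cup\cS$, the entries of
$\Delta M-\Delta D$ are $O(\eps|\Delta|)$, and $\det\Delta M$ has the sign of
$\Delta\sigma\,\Delta\tau$. The statement on signs also holds for a line of
$\cI$ and a line of $\cS$.
\end{prop}

\begin{proof}
A {\it piece} is a segment, or an isolated element or probe together with
its displacements. On each piece the last two entries of the triple are
$O(\eps)$, and are $O(\eps)$-Lipschitz functions of the position. Off
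segments this follows from
$|\delta_i-\delta_j|\ge\max(\delta_i,\delta_j)/2$. Positions in different
pieces of rows are bounded away from each other. So are positions in
different pieces of columns, except for $A_k$ and $\Pi_k$.

Fix a piece of columns and a piece of rows. If their kinds agree, then $b$
and $c$ are, in some order,
$$\frac{\rho+\nu\sigma}{1-\lambda\nu}\qquad\hbox{and}\qquad
\frac{\kappa+\lambda\tau}{1-\lambda\nu}.$$
If the kinds differ, one of $b,c$ is a constant of size $O(\eps)$. In both
cases the table shows that $M-D$ is $O(\eps)$ and $O(\eps)$-Lipschitz in the
position. For lines belonging to different pairs of pieces, $|\Delta|$ is
bounded below, because the rows used with $A_k$ and with $\Pi_k$ are apart.
This proves the first assertion.

Suppose now that the two columns do not come from $A_k$ and $\Pi_k$ for one
$k$. We claim that
\begin{equation}\label{product}
\det\Delta M=\Delta\sigma\,\Delta\tau\,(1+O(\eps)).
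\end{equation}
Exchanging $(s,b)$ with $(t,c)$ exchanges columns and rows in the table, so
we may assume $|\Delta\tau|\ge|\Delta\sigma|$. If the columns lie in
different pieces, both differences are bounded below and the claim is
clear. Otherwise, exchanging $b$ and $c$ if necessary, they are point
columns. Evaluate $\Delta M=M-M'$ on $(1,-\lambda)^t$ and $(0,1)^t$ to get
$$\det\Delta M=(\Delta\sigma+b'\Delta\lambda)\,\Delta t
-(\Delta\kappa+t'\Delta\lambda)\,\Delta b .$$
Here $\Delta\lambda$ and $\Delta\kappa$ are $O(\eps|\Delta\sigma|)$, while
$\Delta b$ and $\Delta t-\Delta\tau$ are $O(\eps|\Delta\tau|)$. This gives
(\ref{product}). It extends to $\cI\times\cS$ by passing to the limit.

It remains to consider lines $z_i=M$ and $z_j=M'$ whose columns
$A=(\sigma,\lambda,\kappa)$ and $\Pi=(\sigma',\lambda',\kappa')$ are
displacements of $A_k$ and $\Pi_k$. Their positions satisfy
$\Delta\sigma=r_k(\delta_i+\delta_j)$, and $|\Delta\tau|$ is bounded below.
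Put $h=b-\kappa'-\lambda't$ and $d=c'-\kappa-\lambda t'$. The table gives
$\Delta b=h+\lambda'\Delta t$ and $\Delta c=\lambda\Delta t-d$, and then
$$\det\Delta M=\Pi(A)\,\Delta t+hd .$$
Let $h_0,d_0$ be the corresponding numbers for $x_i,x_j$. They are
$O(\eps)$, and differ from $h,d$ by $O(\eps|\Delta\sigma|)$. Since
$\Pi_k(A_k)=0$, formula (\ref{PiA}) gives
$\Pi(A)=\Delta\sigma(1+O(\eps^2))$. Hence
$$\det\Delta M=\Delta\sigma\,\Delta\tau\,(1+O(\eps))+h_0d_0 .$$
We have $h_0=0$ if $x_i\subset\Pi_k$, and $d_0=0$ if $A_k\in x_j$. In the
only other case, the rows of $x_i$ and $x_j$ are $P\in\cQ^{r_k}$ and
$B\in\cQ$. Then $\Delta\tau>0$ and
$$h_0=-\iota(\Pi_k,P)+O(\eps^3),\qquad d_0=-\iota(A_k,B)+O(\eps^3).$$
Both main terms have exact order $\eps$. So $h_0d_0$ has the sign $r_k$ of
$\Delta\sigma\,\Delta\tau$.
\end{proof}

We now fix $\eps$ so small that Proposition \ref{flat} applies to every
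finite subset of $\Sigma$.

\section{Fake spindles}\label{rigidity}

\subsection{Weak realizations}
A {\it weak realization} is a map $f:\Sigma\to\cG$ with
$\ip{fx}{fy}\ip xy\ge0$ for all $x,y$. No continuity is assumed. We extend
$f$ to the family $\cI$, taking for $fx$ the limit of a convergent
subsequence of $(fz_j)_{x_j=x}$.

\begin{lem}\label{limits}
\begin{enumerate}
\item[(i)] $\ip{fx}{fy}\ip xy\ge0$ for $x,y\in\Sigma\cup\cI$.
\item[(ii)] Ideal lines with a common column or a common row have
orthogonal images.
\item[(iii)] If $x=A_kP$ with $P\in\cQ^{r_k}$ and $y=\Pi_kB_4(A_k)$, then
$r_k\ip{fx}{fy}\ge0$.
\end{enumerate}
\end{lem}

\begin{proof}
Assertions (i) and (iii) follow by passing to the limit, using Proposition
\ref{signs} for (iii). Let $x\ne y$ have a common column. Their rows have
different positions, so $\Delta\tau$ has a fixed sign for perturbations
$z_i$ of $x$ and $z_j$ of $y$ with large indices. Their columns approach the
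common column from the same side. So $\Delta\sigma$ has one sign for
$j\gg i$ and the other for $i\gg j$. By Proposition \ref{signs}, the number
$\ip{fx}{fy}$ is both $\ge0$ and $\le0$. The same argument works for a
common row. The two columns then have different positions, since $A_k$ and
$\Pi_k$ share no row.
\end{proof}

Let $g=(g_1,g_2)$ be a pair of projective transformations close to the
identity. It acts by $g_1$ on point columns and plane rows, and by $g_2$ on
plane columns and point rows. For a firm line $x=CR$ put $x^g=(gC)(gR)$,
oriented so as to be close to $x$.

\begin{lem}\label{cell}
Let the column $C$ of $y\in\Sigma\cup\cI$ lie on a segment. If $v\in\cG$
satisfies $\ip v{x^g}\ip yx\ge0$ for all $x$ in a dense subset of $\cS$, then
$v\in[gC]$. The same holds for rows.
\end{lem}

\begin{proof}
By continuity the inequality holds on $\cS$. Let $R$ be a row on a segment,
of the same kind as $C$, whose position differs from that of the row of
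$y$. By Proposition \ref{signs}, the product $\ip y{C'R}$ changes sign when
$C'$ passes through $C$ along its segment. Hence $\ip v{(CR)^g}=0$. By
Proposition \ref{rigid}(b) there are four independent such rows. The
corresponding lines $(CR)^g$ span $[gC]$, so $v\in[gC]^\perp=[gC]$.
\end{proof}

\begin{prop}\label{lock}
There are a finite set $\Sigma_0\subset\Sigma\cap\cS$ spanning
$\Lambda^2\R^4$ and a neighbourhood $\cU$ of the inclusion $\Sigma_0\to\cG$
with the following property. Every weak realization $f$ with
$f|\Sigma_0\in\cU$ agrees on $\Sigma_0$ with a projective transformation
close to the identity.
\end{prop}

\begin{proof}
For each of the four types in the table, fix four independent elements of
$\cF_1\cup\cF_2$ lying on segments, and call them {\it basic}. A
{\it control line} is a firm line $CR$ such that one of $C,R$ is basic and
the other is basic or lies in a copy of $\cF_0$. There are finitely many
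control lines. They span $\Lambda^2\R^4$, since the basic point columns and
the basic point rows are two bases of $\R^4$.

\medskip\noindent
{\it Step 1: the control lines.} Let $x=CR$ be a control line. By Lemma
\ref{cell} with $g$ the identity, a line $v$ with $\ip vz\ip xz\ge0$ for all
$z\in\Sigma\cap\cS$ lies in $[C]\cap[R]$. So it is $\pm x$, and the
inequalities exclude $-x$. Every other $v\in\cG$ thus violates one of the
inequalities strictly. The violation persists when $v$ and $z$ are moved
slightly in the first factor. The complement in $\cG$ of an open
neighbourhood of $x$ is compact, so finitely many $z$ suffice to exclude
all of it.

By Lemma \ref{limits}(i), we can therefore choose $\Sigma_0$ and $\cU$ so
that $f|\Sigma_0\in\cU$ forces $fx$ to be as close to $x$ as we wish, for
all control lines $x$. We enlarge $\Sigma_0$ so that it spans. The
remaining steps use only this closeness.

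\medskip\noindent
{\it Step 2: the two systems.} Let $C$ be a basic column. The four lines
$f(CR)$, with $R$ basic, are pairwise orthogonal by Lemma \ref{limits}(ii).
They are close to lines spanning $[C]$. So they span a space $[\varphi C]$,
where $\varphi C$ is close to $C$ and of the same kind. Basic rows are
treated alike. By Lemma \ref{limits}(ii), the image of any ideal line with
basic row $R$ lies in $[\varphi R]^\perp=[\varphi R]$.

Now let $C$ be any column of $\cF_1\cup\cF_2$. By Lemma \ref{four}, the four
lines $f(CR)$ with $R$ basic span a space $[\varphi C]$ of the same kind as
$C$. This space contains the images of all ideal lines with column $C$.
Define $\varphi$ on rows in the same way. The map $\varphi$ is close to the
identity on both copies of $\cF_0$. It sends ties to incident pairs, since
the image of the ideal line of a tie $(C,R)$ is incident with $\varphi C$
and $\varphi R$. By Proposition \ref{rigid}(d) and its dual, $\varphi$ is
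given by a pair $g=(g_1,g_2)$ close to the identity.

Hence $fx=\pm x^g$ for the ideal lines of type (1). The sign is $+$. Indeed,
since the control lines span, one of them has product with $x$ bounded away
from zero uniformly in $x$, and Lemma \ref{limits}(i) applies. The same
argument fixes the signs below.

Lemma \ref{cell} now applies to $v=fy$ for every $y\in\Sigma\cup\cI$. If the
column or the row of $y$ lies on a segment, then $fy$ is incident with its
image under $g$. In particular $fz=z^g$ for $z\in\Sigma_0$.

\medskip\noindent
{\it Step 3: the probes.} The images of the four firm lines with column
$A_k$ pass through the independent points $g_2P$, $P\in\cQ^{r_k}$. By Lemmas
\ref{four} and \ref{limits}(ii), the images of all ideal lines with column
$A_k$ have a common point. Three of them lie in the planes $g_1B_i(A_k)$,
$i=1,2,3$, so this point is $g_1A_k$. Dually, the images of the ideal lines
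with column $\Pi_k$ lie in $g_2\Pi_k$. Thus $fx=x^g$ and $fy=y^g$ for the
lines of Lemma \ref{limits}(iii).

Consider firm lines $M=AP$, joining two points, and $M'=\Pi B$, lying in two
planes. The forms $\Pi$ and $B$ are $(1,-\lambda')(q-M'p)$ and
$(-\nu',1)(q-M'p)$, while $A$ and $P$ are the vectors $(p,Mp)$ with
$p=(1,-\lambda)^t$ and $p=(-\nu,1)^t$. Therefore
$$(1-\lambda\nu)(1-\lambda'\nu')\det(M-M')=\Pi(A)B(P)-\Pi(P)B(A).$$
Apply this to $x^g$ and $y^g$. The last term vanishes, because
$g_1A_k\in g_1B_4(A_k)$. The factor $B(P)$ is positive, being close to
$\tau(P)-\tau(B)\ge1$. Representing $g_1,g_2$ by matrices close to the
identity, we get from Lemma \ref{limits}(iii)
$$r_k\,\Pi_k(g_2^{-1}g_1A_k)\ge0\qquad(k=1,\dots,16).$$
By Lemma \ref{probes}, $g_1$ and $g_2$ are the same projective
transformation. It agrees with $f$ on $\Sigma_0$ by Step 2.
\end{proof}

\subsection{Finite subsets}

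\begin{proof}[Proof of Theorem \ref{fake}]
Let $\Sigma_N=\{z_1,\dots,z_N\}$, with $N$ so large that
$\Sigma_0\subset\Sigma_N$. By Propositions \ref{flat} and \ref{signs}, it has
the diagram class and the link type of a spindle. We show that for large
$N$ it is isotopic to no spindle, even in $\R\P^3$.

Consider a map $f:\Sigma_0\to\cG$ with pairwise skew images. There is a
unique positive rescaling of the vectors $fz$ for which the off-diagonal
entries of each row of their Gram matrix have product $\pm1$. Indeed, the
logarithms of the factors solve an invertible linear system. Let
$\Gamma(f)$ be the rescaled Gram matrix, and $\Gamma_0$ its value at the
inclusion. The map $\Gamma$ is continuous. It is invariant under isometries
of $\ip{\ }{\ }$ and under projective transformations of positive
determinant.

Let $\cU'\subset\cU$ be a compact neighbourhood of the inclusion on which
$\Gamma$ is defined. There is $r>0$ such that, if
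$\|\Gamma(f)-\Gamma_0\|\le r$, then $\Gamma(f)$ has rank $6$ and some
isometry takes $f$ into $\cU'$. To see this, choose a basis in $\Sigma_0$.
Every symmetric matrix close to its Gram matrix is the Gram matrix of a
nearby basis. So an isometry brings the six corresponding vectors $fz$
close to the original ones. The other vectors are determined by their
products with these six.

Suppose that $\Sigma_N$ is isotopic to a spindle for infinitely many $N$,
and follow labels and orientations along these isotopies. At the end all
lines are orthogonal to the axis, so $\Gamma$ has rank at most $5$. At some
moment, therefore, $\|\Gamma-\Gamma_0\|=r$. Applying an isometry, we obtain a
map $f_N:\Sigma_N\to\cG$ which preserves the signs of all products and
satisfies
$$f_N|\Sigma_0\in\cU',\qquad\|\Gamma(f_N|\Sigma_0)-\Gamma_0\|=r .$$
As $\cG$ is compact, a subsequence converges pointwise to a weak realization
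$f$ with the same two properties. But Proposition \ref{lock} gives
$\Gamma(f|\Sigma_0)=\Gamma_0$, a contradiction.
\end{proof}

\section{A lower bound for the number of isotopy classes}\label{counting}

\begin{proof}[Proof of Theorem \ref{many}]
Let $M_1,\dots,M_N$ be a fake spindle constructed above, with diagonal
matrices $D_1,\dots,D_N$. Let $m=\lfloor(n-1)/N\rfloor\ge4$. For
$1\le k\le m$ put
$$E_k=\diag\big(k+\tfrac34(-1)^k,\ k-\tfrac34(-1)^k\big).$$
For $k\ne l$, the determinant of $E_k-E_l$ is negative if $|k-l|=1$ and
positive otherwise. Fix a small $\delta>0$. Given $w\in\{0,1\}^m$, let the
$k$-th {\it block} be $\{E_k+\delta M_i\}_i$ if $w_k=1$ and
$\{E_k+\delta D_i\}_i$ if $w_k=0$. The map $M\mapsto E_k+\delta M$ is
projective, so the block is isotopic to a spindle exactly when $w_k=0$. Let
$\cC_w$ consist of the $m$ blocks and of the $n-mN\ge1$ scalar matrices with
entries $m+1,m+2,\dots$. For small $\delta$, Proposition \ref{flat} shows
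that every $\cC_w$ has the diagram class and the link type of the spindle
$\cC_0$.

Let $L$ be one of the scalar lines. It links all other lines positively, so
$\lk(L,i,j)=x_{ij}$. An isotopy from $\cC_w$ to $\cC_{w'}$ which takes $L$ to
$L$ therefore induces an automorphism of the graph of negatively linked
pairs. In this graph the scalar lines are isolated, consecutive blocks are
completely joined, and other pairs of blocks are not joined at all.

Consider the component formed by the blocks. Call a subset a {\it module}
if each other vertex is adjacent to all of it or to none of it. In a path
with $m\ge4$ vertices, the only module with at least two elements is the
whole path. So a module meeting two blocks meets all blocks. It then
contains every vertex, since every vertex has a neighbour and a
non-neighbour in it. Thus the blocks are the maximal proper modules, and
the automorphism permutes them, preserving or reversing their order. It
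follows that $w'$ is $w$ or its reverse.

Within one isotopy class, fix a configuration $\cC_{w_0}$ and choose
isotopies from the other $\cC_w$ to it. For each of its $n$ lines, at most
two of the $\cC_w$ have $L$ sent to that line. So the $\cC_w$ represent at
least $2^m/(2n)$ classes, and any $c$ with $1<c<2^{1/N}$ will do.
\end{proof}

Two questions remain open.
\begin{enumerate}
\item What is the least number of lines in a fake spindle?
\item Which permutations $\mu$ have the property that every skew
configuration with the link type of the spindle of $\mu$ is isotopic to it?
\end{enumerate}

\begin{thebibliography}{MS2}

\bibitem[BG]{BG} R. Bacher and D. Garber, {\it Spindle-configurations of
skew lines}, Geom. Topol. {\bf 11} (2007), 1049--1081. Numbering as in
arXiv:math/0205245.

\bibitem[BM]{BM} A. Borobia and V. F. Mazurovskii, {\it Nonsingular
configurations of 7 lines in $\R P^3$}, J. Knot Theory Ramifications
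{\bf 6} (1997), 751--783.

\bibitem[CP]{CP} H. Crapo and R. Penne, {\it Chirality and the isotopy
classification of skew lines in projective 3-space}, Adv. Math. {\bf 103}
(1994), 1--106.

\bibitem[CE]{CE} W. H. Cunningham and J. Edmonds, {\it A combinatorial
decomposition theory}, Canad. J. Math. {\bf 32} (1980), 734--765.

\bibitem[KM]{KM} S. I. Khashin and V. F. Mazurovskii, {\it Stable
equivalence of real projective configurations}, Amer. Math. Soc. Transl.
(2) {\bf 173} (1996), 119--140.

\bibitem[MS1]{MS1} D. Matei and A. I. Suciu, {\it Homotopy types of
complements of 2-arrangements in $\R^4$}, Topology {\bf 39} (2000), 61--88.

\bibitem[MS2]{MS2} D. Matei and A. I. Suciu, {\it Cohomology rings and
nilpotent quotients of real and complex arrangements}, Adv. Stud. Pure
Math. {\bf 27} (2000), 185--215.

\bibitem[Ma]{Ma} V. F. Mazurovskii, {\it Configurations of six skew lines},
J. Soviet Math. {\bf 52} (1990), 2825--2832.

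\bibitem[MO]{MO} G. Mikhalkin and S. Orevkov, {\it Maximally writhed real
algebraic links}, Invent. Math. {\bf 216} (2019), 125--152.

\bibitem[Mn]{Mn} N. E. Mn\"ev, {\it The universality theorems on the
classification problem of configuration varieties and convex polytopes
varieties}, Lecture Notes in Math. {\bf 1346} (1988), 527--543.

\bibitem[Sh]{Sh} P. W. Shor, {\it Stretchability of pseudolines is NP-hard},
DIMACS Ser. Discrete Math. Theoret. Comput. Sci. {\bf 4} (1991), 531--554.

\bibitem[VY]{VY} O. Veblen and J. W. Young, {\it Projective Geometry},
Vol. I, Ginn, Boston, 1910.

\bibitem[V]{V} O. Ya. Viro, {\it Topological problems concerning lines and
points of three-dimensional space}, Soviet Math. Dokl. {\bf 32} (1985),
528--531.

\bibitem[VV]{VV} J. Viro and O. Viro, {\it Configurations of skew lines},
arXiv:math/0611374.

\bibitem[Z]{Z} G. M. Ziegler, {\it On the difference between real and
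complex arrangements}, Math. Z. {\bf 212} (1993), 1--11.

\end{thebibliography}

\end{document}
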